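\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\O}{\mathcal O}
\renewcommand{\L}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathfrak C}
\newcommand{\z}{\mathfrak z}
\newcommand{\MF}{\mathfrak{MF}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\sEnd}{\mathcal End}
\newcommand{\Ce}{\check C}
\newcommand{\RG}{\mathbb R\Gamma}
\newcommand{\at}{\mathrm{at}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\gr}{gr}
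\DeclareMathOperator{\Spec}{Spec}

\title{The Boundary-bulk Map For Twisted Matrix Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $w$ be any section of any line bundle on a smooth quotient stack over a perfect field. We compute the Hochschild homology and the boundary-bulk map of the DG-category of matrix factorizations of $w$, by a \v Cech formula without denominators. For schemes of dimension $n$, Hochschild homology is always given by twisted differential forms if and only if $n!$ is invertible. For Artin stacks in characteristic zero the formula becomes an equivariant Chern--Weil formula on fixed loci.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An object $\E$ of a DG-category $\C$ over a field $k$ has a \emph{boundary-bulk map}
\[\tau_\E:\C(\E,\E)\to \HH(\C),\]
which regards an endomorphism as a Hochschild chain of length zero. Its value on the identity is the Chern character of Shklyarov \cite{Shk}. Polishchuk and Vaintrob \cite{PV} computed this map for matrix factorizations of an isolated singularity. Platt \cite{Platt} considers the category $\MF(X,\L,w)$ attached to a section $w$ of a line bundle $\L$, and finds a \v Cech formula for $\tau_\E$ when $X$ is a smooth scheme and $\L=\O_X$ \cite[Theorem 6.5]{Platt}. He leaves general $\L$ open, and his formula divides by factorials.

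Here we allow any $\L$ and any $w$, on any smooth quotient stack $X=[Y/G]$, over any perfect field. We exhibit a truncated bar complex whose \v Cech cohomology is the Hochschild homology of $\MF(X,\L,w)$, and in this model we prove (Theorem \ref{thm:main})
\begin{equation}\label{eq:main}
\tau_\E(f)=\sum_{q}\str\big(\gamma\,[\theta]^q f\big).
\end{equation}
The sum is finite. Its ingredients come from local connections of high order on $\E$. The cochain $\theta$ measures their failure to glue and to commute with the differential $e$ of $\E$, and $\gamma$ is parallel transport followed by the action of $G$.

We then express \eqref{eq:main} in differential forms. Put $S=\bigoplus_{i\in\mathbb Z}\L^i$ with $\L$ in degree $2$, and let $\Omega_{dw}$ be the algebra of K\"ahler forms of $S$ over $k$ with differential $-dw\wedge$. The degree $2$ part of $\Omega^1_S$ is the first jet bundle of $\L$, and $dw$ is the jet of $w$. Theorem \ref{thm:sharp} says that
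\[\HH(\MF(X,\L,w))\simeq\RG(X,\Omega_{dw})\]
holds for all smooth separated schemes $X$ of dimension $n$ and all $(\L,w)$ \emph{if and only if $n!$ is invertible in $k$}. In characteristic $p$ it fails for $w=X_0^p$ on $\mathbb P^n$ as soon as $n\geq p$. When $(n+1)!$ is invertible, so that the exponential makes sense, local connections $\nabla_i$ give
\[\tau_\E(f)=\str\big(\exp(\at)f\big),\qquad \at_i=-[e,\nabla_i],\quad \at_{ij}=\nabla_i-\nabla_j.\]
For stacks in characteristic zero, Hochschild homology is a module over the class functions on $G$. On each infinitesimal neighborhood of a semisimple class $g$ we identify it with a Cartan complex on the fixed locus, and \eqref{eq:main} becomes
\[\tau_\E(f)=\str\big(g\exp(\at+\mu)f\big),\]
where $\mu$ is the moment of the connection (Theorem \ref{thm:cartan}). No properness, finiteness of stabilizers or condition on critical values is required.

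Several extensions of Platt's work are known for trivial $\L$ in characteristic zero. Kim and Polishchuk \cite{KP} express $\tau_\E$ through an Atiyah class. Brown and Walker \cite{BW} and Chung, Kim and Kim \cite{CKK} lift the Chern character to negative cyclic homology, and Choa, Kim and Sreedhar \cite{CKS} treat smooth separated Deligne--Mumford stacks. Kundu and Sreedhar \cite{KS} compute Hochschild homology for quasi-smooth ones. For nontrivial $\L$, Ballard, Favero and Katzarkov \cite{BFK} treat graded factorizations on affine space. It is reported in \cite{CKS} that Kim and Polishchuk also have a Chern character formula in the graded case; we have not seen that work. Walker \cite{Wal}, motivated by singularity categories of complete intersections, defines an ``ad hoc'' Chern character in relative forms when $\L$ comes from a base, without a categorical interpretation. The Cartan description of equivariant Hochschild homology goes back to Block and Getzler \cite{BG}; see \cite{HLP} for perfect complexes on algebraic quotients. Our counterexample uses the mechanism found for $B\mu_p$ by Antieau, Bhatt and Mathew \cite{ABM}. It contrasts with the result of Antieau and Vezzosi \cite{AV} that ordinary Hochschild homology of smooth proper schemes decomposes in dimension $p$. We treat neither the Connes operator nor the Riemann--Roch pairing.

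Section \ref{sec:MF} fixes the categories. Section \ref{sec:ext} identifies Hochschild homology with the self-intersection of the diagonal, by the method of \cite{LP,Pre,Platt}, and Section \ref{sec:HH} gives a finite model for it. Formula \eqref{eq:main} is proved in Section \ref{sec:bb}. The last two sections pass to differential forms.

Throughout, $k$ is perfect. Gradings are cohomological $\mathbb Z$-gradings, the Koszul sign rule applies, and total complexes are formed with direct sums. We write $\HH$ for the Hochschild complex over $k$. For nontrivial $\L$ there is no two-periodic ground ring; see Remark \ref{rmk:Platt} for the comparison with \cite{Platt}.

\section{Matrix Factorizations}\label{sec:MF}

Let $X=[Y/G]$, where $Y$ is a smooth separated scheme of finite type and pure dimension $n$, and $G$ is a smooth affine algebraic group. By results of Thomason and Totaro \cite[Theorems 1.1 and 2.1]{Tot}, every coherent sheaf on $X$ is a quotient of a vector bundle, and $X$ is also a quotient of a quasi-affine scheme by some $GL_N$. Conversely, every connected smooth stack of finite type with affine stabilizers and this resolution property has the form $[Y/G]$.

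Fix $\L$ and $w\in\Gamma(X,\L)$, so that $w$ is a section of $S$ of degree $2$. A \emph{curved module} of curvature $w$ is a quasi-coherent graded $S$-module with an $S$-linear endomorphism $d$ of degree $1$ such that $d^2=w$. It is a \emph{matrix factorization} if it is locally free of finite rank over $S$. The forgetful functor to graded modules has the left adjoint $M\mapsto M\oplus dM$. Hence, by smoothness and the resolution property, every curved module has a finite resolution by curved modules flat over $S$, and every coherent one has a finite resolution by matrix factorizations.

Choose a smooth surjection $U\to X$ with $U$ affine. The terms $U_r$ of its nerve are affine. For a complex or curved module $M$ put
\[\Ce(M)=\bigoplus_{r\geq0}\Gamma(U_r,M)[-r],\qquad D=\delta+(-1)^rd,\]
where $\delta$ is the \v Cech differential. This functor is exact and commutes with filtered colimits. It computes $\RG$ on complexes if $X$ has finite cohomological dimension, in particular for schemes and in characteristic zero. We use the \v Cech enhancement $\C=\MF(X,\L,w)$, as in \cite{LP,CKS}:
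\[\C(\E,\F)=\Ce(\sHom_S(\E,\F)),\]
with composition given by the cup product.

An exact sequence of complexes $0\to C^0\to C^1\to\cdots$ has acyclic total complex, since it is the union of its finite canonical truncations. So the usual comparisons between \v Cech complexes apply to unbounded coefficients. In particular $\C$ is independent of $U$ up to quasi-equivalence, and for a finite Zariski cover we may use the ordered \v Cech complex. We call a morphism of complexes of quasi-coherent sheaves an \emph{equivalence} if it induces a quasi-isomorphism on $\Ce$.

\begin{lem}\label{lem:equiv}
Let $\phi$ be a morphism of complexes of quasi-coherent sheaves which preserves an additional finite grading $q$. Suppose the differentials have the form $b+d+B$, with terms of $q$-degree $-1,0,1$. If $\phi$ is a quasi-isomorphism for $b$, then it is an equivalence.
\end{lem}
\begin{proof}
The cone $C$ has a finite filtration by the subcomplexes $bC_{q+1}\oplus C_{>q}$, with quotients $bC_q\oplus C_q/bC_{q+1}$. In each quotient $b$ is an isomorphism from the second summand to the first. Its inverse anticommutes with $d$ and composes to zero with $B$ on both sides, so it is a contracting homotopy.
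\end{proof}

On $X\times X$ put $S^e=S\boxtimes S$, $w_1=w\boxtimes1$, $w_2=1\boxtimes w$ and $\omega=w_2-w_1$. The modules
\[H(\E,\F)=\sHom_{S^e}(p_1^*\E,p_2^*\F)=\E^\vee\boxtimes\F\]
have curvature $\omega$. The diagonal $\Delta_*S$, with zero differential, has curvature both $\omega$ and $-\omega$. We write $\Delta^*$ for pullback from $S^e$-modules to $S$-modules. The supertrace gives a closed map $\str:H(\E,\E)\to\Delta_*S$.

One more module will be useful. Let $A=S\otimes_{\O_X}S$. The element $u=t^{-1}\otimes t$ is independent of the local generator $t$ of $\L$. We have $A=S[u^{\pm1}]$, and $w_2=uw_1$ in $A$. With $\vartheta$ an exterior variable of degree $-1$, put
\begin{equation}\label{eq:N}
\N=\Lambda[\vartheta]\otimes A,\qquad d=(u-1)\partial_\vartheta+w_1\vartheta.
\end{equation}
Then $d^2=\omega$, and $u\mapsto1$, $\vartheta\mapsto0$ defines a closed surjection $\N\to S$. Its kernel is contracted by $(u-1)a\mapsto\vartheta a$.

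\section{External Products}\label{sec:ext}

The next lemma is known for schemes \cite{Lun} and in characteristic zero \cite{DG}. We include a proof covering the stacks we need.

\begin{lem}\label{lem:kunneth}
Let $X_0\subset X$ be a closed substack. Then $D^b(\mathrm{coh}\,X_0\times X_0)$ is the thick subcategory generated by the external products of coherent sheaves.
\end{lem}
\begin{proof}
Write $X_0=[W/GL_N]$ with $W$ quasi-affine, and let $\mathsf B$ be the upper triangular subgroup. The flag bundle $\pi:[W/\mathsf B]^2\to X_0^2$ satisfies $\mathbb R\pi_*\pi^*=\mathrm{id}$, and $\mathbb R\pi_*$ commutes with external products. It therefore suffices to prove the statement for $X_1\times X_2$, where $X_i=[W_i/\mathsf B]$ and the $W_i$ are quasi-affine of finite type.

By noetherian induction we may assume it whenever one $X_i$ is replaced by a proper closed substack. Filtering by powers of nilradicals, we may assume that both are reduced. By \cite[Th\'eor\`eme 11.5]{LMB}, $X_i$ has a nonempty open substack $V_i$ which is a gerbe over a reduced scheme $T_i$. As $k$ is perfect, we can take $T_i$ smooth and affine. A coherent sheaf supported off $V_1\times V_2$ is an iterated extension of sheaves covered by the inductive hypothesis. The Verdier quotient by such sheaves is $D^b(\mathrm{coh}\,V_1\times V_2)$. We finish by showing that the latter is generated by the characters $\chi$ of $\mathsf B^2$, which are external products.

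A nonzero coherent sheaf on $V_1\times V_2$ is an equivariant sheaf on a quasi-affine scheme. It has nonzero global sections there, and so it has a $\mathsf B^2$-eigensection. Choose one with maximal annihilator. It generates a subsheaf $\chi\otimes\O_V$. Here $V$ is reduced, since otherwise an eigensection of the last nonzero power of the nilradical would have a larger annihilator. Thus every coherent sheaf is an iterated extension of sheaves $\chi\otimes\O_V$ with $V$ reduced. A gerbe is smooth over its base and universally homeomorphic to it. Hence $V$ is the preimage of a closed subscheme of the smooth affine scheme $T_1\times T_2$, and $\O_V$ has a finite resolution by summands of free modules of finite rank.
\end{proof}

\begin{prop}\label{prop:gen}
Let $\Psi$ be a DG-functor from curved modules of curvature $\omega$ to complexes, which is exact and commutes with filtered colimits. If $\Psi(H(\E,\F))$ is acyclic for all $\E,\F$, then $\Psi(M)$ is acyclic for all $M$.
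\end{prop}
\begin{proof}
Call $M$ good if $\Psi(M)$ is acyclic. Contractible modules are good. Goodness is preserved by shifts and filtered colimits, and has the two out of three property in short exact sequences. External products of coherent curved modules are good, as one sees by resolving both factors. Apply Lemma \ref{lem:kunneth} to the zero locus $X_0$ of $w$. It shows that $S^e\otimes_\O\F$, with zero differential, is good for all coherent $\F$ on $X_0\times X_0$, and hence for all quasi-coherent $\F$.

Suppose that $w_1$ and $w_2$ kill $M$. If $d=0$, use the exact sequence
\[0\to A\otimes_SM\xrightarrow{u-1}A\otimes_SM\to M\to0\]
for each of the two actions of $S$ in turn. This resolves $M$ by copies of $S^e\otimes_\O M$, so $M$ is good. For general $d$ we have $d^2=0$, so both $\ker d$ and $M/\ker d$ have zero differential, and $M$ is again good. By extensions and colimits, $M$ is good whenever $w_1$ and $w_2$ act locally nilpotently.

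Suppose that $w_1$ acts invertibly on $M$. Form $\N\otimes_SM$ using the first action of $S$ on $M$. This module has curvature $\omega$, is contracted by $w_1^{-1}\partial_\vartheta$, and surjects onto $M$ with contractible kernel. So $M$ is good. The case of $w_2$ is symmetric.

For arbitrary $M$, the element $w_1$ acts locally nilpotently on the kernel and cokernel of $M\to M[w_1^{-1}]$. Localizing these two modules at $w_2$ reduces us to the cases above.
\end{proof}

\begin{lem}\label{lem:trace}
Let $P\to\Delta_*S$ be the total module of a finite flat resolution of curvature $\omega$. Then $\HH(\C)\simeq\Ce(\Delta^*P)$. If $\str$ lifts to a closed map $H(\E,\E)\to P$, then $\tau_\E$ is obtained by applying $\Ce\Delta^*$ to this lift.
\end{lem}
\begin{proof}
Let $\Ce^2$ be the double \v Cech complex formed from the schemes $U_r\times U_{r'}$. We use the cup product in the second index and its opposite in the first. Since $\Ce^2(M_1\boxtimes M_2)=\Ce(M_1)\otimes\Ce(M_2)$, the complexes $\Ce^2\sHom$ between the modules $H(\E,\F)$ are exactly the morphism complexes of $\C^e=\C^{op}\otimes\C$. So curved modules $M$ and $N$ of curvatures $\omega$ and $-\omega$ define a right and a left $\C^e$-module,
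\[\mathbf r(M)(\E,\F)=\Ce^2\sHom(H(\E,\F),M),\qquad \mathbf l(N)(\E,\F)=\Ce^2(H(\E,\F)\otimes N).\]
Computing the derived tensor product by the bar construction, we get an evaluation map
\begin{equation}\label{eq:ev}
\mathbf r(M)\otimes^{\mathbb L}_{\C^e}\mathbf l(N)\to\Ce^2(M\otimes_{S^e}N).
\end{equation}
It is a quasi-isomorphism for $M=H(\E,\F)$, because $\mathbf r(M)$ is then representable. If $N$ is flat, Proposition \ref{prop:gen} applies to its cone, so it is a quasi-isomorphism for every $M$. Resolving $N$, we see that it is also one when $M$ is flat and $N$ is arbitrary.

For a complex $\F$ on $X$ we have $\Ce^2(\Delta_*\F)=\bigoplus\Gamma(U_r\times_XU_{r'},\F)$. The edge inclusion of $\Ce(\F)$ at $r'=0$ is a quasi-isomorphism by flat descent. It has two Alexander--Whitney left inverses, which restrict to the locus where the last vertex of one simplex is the first vertex of the other. In $\mathbf r$ and in $\mathbf l$, the category $\C$ acts at only one end of each simplex. Joining the other two ends therefore gives quasi-isomorphisms of modules
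\[\mathbf r(\Delta_*S)(\E,\F)\to\C(\F,\E),\qquad \mathbf l(\Delta_*S)(\E,\F)\to\C(\E,\F).\]
Thus \eqref{eq:ev} yields $\mathbf r(M)\otimes^{\mathbb L}_{\C^e}\C\simeq\Ce(\Delta^*M)$, naturally in flat $M$. Taking $M=P$ gives the first claim.

The map $\tau_\E$ is $f\mapsto1_\E\otimes f\in\C\otimes^{\mathbb L}_{\C^e}\C$. The element $1_\E$ is the image of the identity of $H(\E,\E)$ under $\mathbf r(\str)$. For $M=H(\E,\E)$ the quasi-isomorphism above sends $\mathrm{id}\otimes f$ to $f$. The second claim follows by naturality.
\end{proof}

\section{Hochschild Homology}\label{sec:HH}

We now pull $S^e$-modules back to $Y\times Y$ and remember only the diagonal action of $G$. The module $\Delta_*S$ becomes the direct image $\G$ of $k[G]\otimes S$ under $(g,y)\mapsto(y,g^{-1}y)$. A section $a\otimes a'$ of $S^e$ acts on it by $a\cdot g(a')$.

Let $I$ be the kernel of the multiplication from $S^e$ to $S$ on the diagonal of $Y$, and put $\Omega^1_S=I/I^2$, with $da=1\otimes a-a\otimes1$. For an $S^e$-module $M$, the first projection makes $M/I^mM$ an equivariant $S$-module on $Y$, that is, an $S$-module on $X$. Note that $M/IM=\Delta^*M$. Tensor products over $S$ below use this first action. We truncate the complete bar complex of \cite{Yek,LP,Platt}, in its normalized form.

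\begin{dfn}
For $m\geq1$ put
\[\B^m(M)=\Big(\bigoplus_{q\geq0}M\otimes_S(I[1])^{\otimes q}\Big)\Big/F^m.\]
Here $F^l$ is spanned by the elements $x[a_1|\cdots|a_q]$ with $x\in I^{l_0}M$, $a_i\in I^{l_i}$ and $\sum l_i\geq l$. Define
\[b(x[a_1|\cdots|a_q])=(-1)^{|x|}\Big(xa_1[a_2|\cdots|a_q]+\sum_{i=1}^{q-1}(-1)^ix[a_1|\cdots|a_ia_{i+1}|\cdots|a_q]\Big).\]
\end{dfn}

Only $q<m$ occurs. The operator $b$ has square zero and is a derivation for the shuffle product $\B^m(M)\otimes\B^m(M')\to\B^m(M\otimes_{S^e}M')$. Let $B_\omega$ be shuffle multiplication by $[\omega]$. Then $B_\omega^2=0$ and $bB_\omega+B_\omega b=\omega$. So if $M$ has curvature $\omega$, then $\B^m(M)$ is a complex with differential
\[d+b-B_\omega.\]

Near a point $y\in Y$ choose a generator $x_0=t$ of $\L$ and \'etale coordinates $x_1,\dots,x_n$. The elements $z_i=1\otimes x_i-x_i\otimes1$ form a regular sequence generating $I$ near $(y,y)$. Let $K(M)=M\otimes\Lambda[\zeta_0,\dots,\zeta_n]$ be their Koszul complex, filtered by $F^l=\bigoplus_q I^{l-q}M\otimes\Lambda^q$. We call $M$ \emph{$m$-regular} if $F^mK(M)$ is acyclic at all points of the diagonal.

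\begin{lem}\label{lem:koszul}\leavevmode
\begin{enumerate}
\item Sending products of the $\zeta_i$ to shuffle products of the $[z_i]$ gives a filtered quasi-isomorphism $K(M)/F^m\to(\B^m(M),b)$.
\item A flat module $M$ is $m$-regular for all $m\geq1$, and $\B^m(M)\to M/IM$ is a quasi-isomorphism for $b$.
\item A direct image of a coherent $S^e$-module along an affine morphism of finite type $T\to Y\times Y$ is $m$-regular for $m\gg0$. If $IM=0$, then $M$ is $m$-regular for $m\geq n+2$.
\end{enumerate}
\end{lem}
\begin{proof}
On associated graded objects, the map in (1) is the comparison of the Koszul and normalized bar complexes for $\mathrm{Tor}^{S[z]}(\gr_IM,S)$, in polynomial degrees less than $m$. This proves (1). If $M$ is flat, then $z$ is a regular sequence on $M$ and $\gr_IM=(M/IM)[z]$. So $K(M)$ and $K(M)/F^m$ both resolve $M/IM$, which gives (2).

For (3) we use Serre's argument \cite[Chapter IV]{Ser}. On an affine chart consider the Koszul complex of the Rees module $\bigoplus_lI^lM$, with respect to the $z_i$ placed in degree one. Its homology is finitely generated over a noetherian Rees algebra and is killed by the positive part of that algebra. Hence it vanishes in large degrees. The part of degree $m>n$ of this complex is $F^mK(M)$, and finitely many charts suffice. The last assertion holds because then $F^{n+2}K(M)=0$.
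\end{proof}

\begin{thm}\label{thm:HH}
For $m\gg0$ we have $\HH(\MF(X,\L,w))\simeq\Ce(\B^m(\G))$. If $G$ is trivial, then $\G=S$ and any $m\geq n+2$ will do.
\end{thm}
\begin{proof}
Choose a finite flat resolution of $\Delta_*S$ whose first term contains every $H(\E,\E)$ as a summand, mapped by $\str$. Let $P$ be its total module, and consider
\begin{equation}\label{eq:zigzag}
\Delta^*P\longleftarrow\B^m(P)\longrightarrow\B^m(\G).
\end{equation}
Let $q$ be the bar length plus the resolution degree, and include the differential of the resolution in $b$. Since $K$ is exact, Lemma \ref{lem:koszul} shows that both arrows are quasi-isomorphisms for $b$ once $\G$ is $m$-regular. Now apply Lemmas \ref{lem:equiv} and \ref{lem:trace}.
\end{proof}

\section{Boundary-bulk and Chern Character}\label{sec:bb}

Let $(\E,e)$ be a matrix factorization, and fix $m\geq2$. Since $U$ is affine, the identity of $\E$ lifts to a section of degree zero
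\[\sigma\in\Gamma\big(U,H(\E,\E)/I^m\big).\]
It is an isomorphism $p_1^*\E/I^m\to p_2^*\E/I^m$ over $U$. We regard it as a \v Cech $0$-cochain and put
\[\theta=\sigma^{-1}D\sigma\in\Ce(\sEnd(\E)\otimes_SI/I^m).\]
For a Zariski cover its components are $\theta_i=\sigma_i^{-1}e\sigma_i-e$ and $\theta_{ij}=\sigma_i^{-1}\sigma_j-1$. From $D^2\sigma=\omega\sigma$ we get
\begin{equation}\label{eq:MC}
D\theta+\theta^2=\omega.
\end{equation}
Let $[\theta]$ be the cochain of degree zero obtained by replacing each $\phi\otimes a$ by $\phi\otimes[a]$. Its powers are formed with the cup product, composition in $\sEnd(\E)$, and concatenation of bars.

\begin{lem}\label{lem:cocycle}
The cochain $\Sigma=\sum_{q<m}\sigma[\theta]^q$ is a cocycle in $\Ce(\B^m(H(\E,\E)))$ lifting the identity of $\E$.
\end{lem}
\begin{proof}
Use $D$ for the part of the differential coming from $\delta$ and $e$. The coefficients of $\theta$ are odd, so the sign rule gives
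\begin{align*}
D\Sigma&=\phantom{-}\sum_q\sigma\theta[\theta]^q+\sum_{i,j}\sigma[\theta]^i[D\theta][\theta]^j,\\
b\Sigma&=-\sum_q\sigma\theta[\theta]^q+\sum_{i,j}\sigma[\theta]^i[\theta^2][\theta]^j,\\
B_\omega\Sigma&=\sum_{i,j}\sigma[\theta]^i[\omega][\theta]^j.
\end{align*}
Hence $(D+b-B_\omega)\Sigma=0$ by \eqref{eq:MC}.
\end{proof}

The equivariant structure of $\E$ identifies $p_2^*\E\otimes\G$ with $p_1^*\E\otimes\G$. Composing $\sigma$ with this identification gives $\gamma\in\Gamma(U,\sEnd(\E)\otimes_S\G/I^m)$. If $G$ is trivial then $\gamma=1$.

\begin{thm}\label{thm:main}
Let $X=[Y/G]$ be as in Section \ref{sec:MF}, over any perfect field, and let $\L$ and $w$ be arbitrary. Under the quasi-isomorphism of Theorem \ref{thm:HH}, the boundary-bulk map is
\[\tau_\E(f)=\sum_{q<m}\str\big(\gamma[\theta]^qf\big).\]
In particular $ch(\E)=\sum_{q<m}\str(\gamma[\theta]^q)$.
\end{thm}
\begin{proof}
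By Lemma \ref{lem:trace} and the naturality of \eqref{eq:zigzag}, $\tau_\E$ is induced by
\[\sEnd(\E)\longleftarrow\B^m(H(\E,\E))\xrightarrow{\ \str\ }\B^m(\G).\]
The left arrow is an equivalence by Lemmas \ref{lem:koszul} and \ref{lem:equiv}. By Lemma \ref{lem:cocycle}, $f\mapsto\Sigma f$ is a section of it on \v Cech complexes. The right arrow takes $\Sigma f$ to the stated sum.
\end{proof}

Modulo $I^2$, the choice of $\sigma$ is the choice of a connection over $U$, through the rule $x\mapsto1\otimes x-\sigma(x)$. We regard this connection as an odd operator $\nabla:\E\to\E\otimes_S\Omega^1_S[1]$, with $\nabla(ax)=da\cdot x+a\nabla x$. Every connection over $U$ arises in this way. The reduction of $[\theta]$ modulo $I^2$ is
\[\at=-D\nabla\in\Ce(\sEnd(\E)\otimes_S\Omega^1_S[1]).\]
For a Zariski cover, $\at_i=-[e,\nabla_i]$ and $\at_{ij}=\nabla_i-\nabla_j$.

To pass from bars to forms we will use Chen's iterated integrals \cite{Chen}. Let $(\K,\iota)$ be a sheaf of graded-commutative DG $S$-algebras, in which odd elements square to zero, with a multiplicative filtration such that $F^m=0$. Give $\K[s,ds]$ the differential $d_s+\iota$. A \emph{path} is a map of DG $S$-algebras
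\[h:S^e/I^m\to\K[s,ds],\qquad h(a)=\alpha(a)+ds\,\beta(a),\]
such that $h(I)\subset F^1[s,ds]$ and $\alpha(I)$ vanishes at $s=0$. Put $J(\varnothing)=1$ and
\[J(a_1,\dots,a_q)=\int_0^s\beta(a_1)J(a_2,\dots,a_q)\in\K[s].\]
This makes sense in characteristic zero. It also makes sense in characteristic $p$ if $F^p=0$ and the coefficients of $s^l$ in $\alpha(a)$ and $\beta(a)$ lie in $F^l$ and $F^{l+1}$. Indeed, the coefficient of $s^l$ in $J$ then lies in $F^l$, and all integrands have degree less than $p-1$.

\begin{lem}\label{lem:chen}
In either of these cases the map
\[\rho:\B^m(M)\to M\otimes_h\K[s,ds],\qquad x[a_1|\cdots|a_q]\mapsto x\otimes J(a_1,\dots,a_q),\]
intertwines $b$ with $d_s+\iota$ and takes shuffle products to products.
\end{lem}
\begin{proof}
The hypothesis on $h$ gives $\partial_s\alpha=\iota\beta$ and $\beta(aa')=\alpha(a)\beta(a')+\beta(a)\alpha(a')$. We claim that
\[\iota J(a_1,\dots,a_q)=\alpha(a_1)J(a_2,\dots,a_q)+\sum_{i=1}^{q-1}(-1)^iJ(a_1,\dots,a_ia_{i+1},\dots,a_q).\]
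Both sides vanish at $s=0$. By induction on $q$ both have derivative
\[\iota\beta(a_1)\cdot J(a_2,\dots)-\beta(a_1)\alpha(a_2)J(a_3,\dots)+\sum_{i\geq2}(-1)^i\beta(a_1)J(a_2,\dots,a_ia_{i+1},\dots).\]
In characteristic $p$ both have degree less than $p$, so in either case they agree. Adding $d_sJ=ds\,\beta(a_1)J(a_2,\dots)$ replaces $\alpha(a_1)$ by $h(a_1)$, which moves across the tensor sign. This proves the first assertion. The second follows in the same way from the Leibniz rule, by separating shuffles according to their first entry.
\end{proof}

\section{A Formula on Schemes}

In this section $G$ is trivial, so $X$ is a scheme of dimension $n$. Put $\Omega_S=\bigoplus_q\Omega^q_S[q]$ and $\Omega_{dw}=(\Omega_S,-dw\wedge)$. There is an exact sequence
\[0\to\Omega^1_X\otimes S\to\Omega^1_S\xrightarrow{\ \epsilon\ }S\to0,\]
where $\epsilon(da)=ia$ for $a\in\L^i$. We extend $\epsilon$ to an odd derivation of $\Omega_S$.

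\begin{thm}\label{thm:forms}
If $(n+1)!$ is invertible in $k$, then $\HH(\MF(X,\L,w))\simeq\RG(X,\Omega_{dw})$, and
\[\tau_\E(f)=\sum_{q=0}^{n+1}\frac{\str(\at^qf)}{q!}.\]
\end{thm}
\begin{proof}
Define $\B^{n+2}(S)\to\Omega_{dw}$ by $[a_1|\cdots|a_q]\mapsto\bar a_1\wedge\dots\wedge\bar a_q/q!$, where $\bar a$ is the class in $I/I^2$. This map kills the image of $b$ and takes $B_\omega$ to $dw\wedge$. Its composite with the map of Lemma \ref{lem:koszul}(1) is the isomorphism $\zeta_i\mapsto dx_i$. So it is an equivalence by Lemma \ref{lem:equiv}. It sends $[\theta]^q$ to $\at^q/q!$, and we conclude by Theorem \ref{thm:main}.
\end{proof}

\begin{rmk}\label{rmk:Platt}
If $\L=\O_X$, then $S=\O_X[t^{\pm1}]$. Hochschild homology in \cite{Platt} is the two-periodic one, which uses forms relative to $k[t^{\pm1}]$. Setting $dt=0$ and expanding the cup products above gives the cocycle of \cite[Theorem 6.5]{Platt}, up to sign conventions.
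\end{rmk}

Although $\Omega^1_S$ has rank $n+1$, the last factorial is not needed for the identification. The direction $dt$ can be handled by the module $\N$ of \eqref{eq:N}.

\begin{prop}\label{prop:border}
If $k$ has characteristic $p=n+1$, then $\HH(\MF(X,\L,w))\simeq\RG(X,\Omega_{dw})$.
\end{prop}
\begin{proof}
Let $c$ be a variable of degree zero, and give $\Omega_S[c]$ the differential $c\epsilon$. Locally this is the Koszul complex of $c$ over $(\Omega_X\otimes S)[c]$, so its homology is $\Omega_X\otimes S$. Grade it by form degree plus degree in $c$, let $F$ be the associated filtration, and put $\K=\Omega_S[c]/F^p$. Then $\K$ has the same homology. Put $v=\sum_{l=0}^{n-1}c^l/(l+1)!$, so that $e^c-1=cv$ in $\K$.

Take $m\gg0$. The rule
\[h(a\otimes a')=a\,e^{isc}(a'+ds\,da'),\qquad a'\in\L^i,\]
defines a path satisfying the characteristic $p$ conditions of Lemma \ref{lem:chen}. At $s=1$ it factors through $A\to\K$, $u\mapsto e^c$. Evaluating $\rho$ there, we obtain a map $\B^m(A)\to\K$ which takes $b$ to $c\epsilon$ and $B_\omega$ to multiplication by $v\,dw$.

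This map is a quasi-isomorphism for $b$. Indeed, on $A$ we have $z_0=(u-1)t$ and $z_i=0$ for $i>0$. The homology of $K(A)$ is thus the exterior algebra over $S$ on $\zeta_1,\dots,\zeta_n$, and $\zeta_i$ is sent to $dx_i$.

Now consider the chain maps
\[\B^m(S)\longleftarrow\B^m(\N)\longrightarrow\Lambda[\vartheta]\otimes\K\longleftarrow\Lambda[\vartheta]\otimes\Omega_S[c,v^{-1}]\longrightarrow\Omega_{dw}.\]
The third and fourth terms have differential $c\epsilon+cv\partial_\vartheta-v\,dw+w\vartheta$, and the last arrow sets $c=\vartheta=0$. Let $q$ be the bar length or form degree, plus the degree in $\vartheta$. Each arrow is a quasi-isomorphism for the part of the differential lowering $q$. For the first this follows from Lemma \ref{lem:koszul} and the exactness of $0\to A\xrightarrow{u-1}A\to S\to0$. For the middle two it follows from the homology computations above, by taking cones. For the last it holds because $v$ is a unit and $c$ is a nonzerodivisor. Apply Lemma \ref{lem:equiv} and Theorem \ref{thm:HH}.
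\end{proof}

\begin{prop}\label{prop:counter}
Let $k$ have characteristic $p\leq n$, and take $X=\mathbb P^n$, $\L=\O(p)$ and $w=X_0^p$, where $X_0$ is a homogeneous coordinate. Then
\[\dim\HH_0(\MF(X,\L,w))<\dim\mathbb H^0(X,\Omega_{dw})<\infty.\]
\end{prop}
\begin{proof}
Let $C$ be the ordered \v Cech complex of $\B^{n+2}(S)$ for the standard cover. Write $C=\bigoplus_jC_j$ according to the weight $j$, the total power of $\L$. The operators $\delta$ and $b$ preserve the weight and $F$, while $B_\omega$ raises each by one. So the subspaces $\bigoplus_jF^{l+j}C_j$ filter $C$ by subcomplexes, finitely in each degree. By Lemmas \ref{lem:koszul}(1) and \ref{lem:equiv}, antisymmetrization identifies the first page of the spectral sequence with $\mathbb H^*(X,\Omega_{dw})$. This is finite-dimensional in each degree. We must find a nonzero differential with target in degree $0$. Suppose there is none.

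The transition functions of $\L$ are $p$-th powers, so the local forms $dt/t$ glue to a section $\lambda$ of $\Omega_S$ of degree $-1$. We have $\Omega_S=\Omega_X\otimes S\otimes\Lambda[\lambda]$ and $dw=w\lambda$. Thus $\Omega_{dw}$ is the direct sum over $j$ of the complexes
\[\Omega_X\otimes\L^j\to\Omega_X\otimes\L^{j+1}\lambda.\]
Its part of weight $\geq0$ consists of the summands with $j\geq0$ together with $\Omega_X\lambda$. The hypercohomology of $\Omega_X\lambda$ lies in degree $-1$. So the inclusion of the subcomplex $C_{\geq0}$ in $C$ is injective on first pages in degree $0$. By induction on the page, $C_{\geq0}$ has no nonzero differential with target in degree $0$ either. Hence $\lambda$ is a permanent cycle for $C_{\geq0}$, and therefore for its quotient $C_0$.

Under the cup and shuffle products, $C_0$ is a filtered DG-algebra which does not depend on $w$. Its first page is $k[\eta]/(\eta^{n+1})\otimes\Lambda[\lambda]$, where $\eta\in H^1(\Omega^1_X)$ is the hyperplane class. Apply Section \ref{sec:bb} with potential zero to $\E=\O(1)\otimes S$, with $\sigma$ given by the standard trivializations. We get $ch(\E)=1+y$, where $y\in F^1C_0$ is a cocycle with leading term $\pm\eta$. Both generators of the first page are now permanent cycles, so the spectral sequence of $C_0$ degenerates. Since $\eta^p\neq0$, it follows that $y^p\neq0$ in cohomology.

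On the other hand $\E^{\otimes p}\cong S[2]$, so $H(\E,\E)^{\otimes p}\cong S^e$. Thus $\Sigma^p$ is a cocycle in $\Ce(\B^{n+2}(S^e))$ lifting $1$. By Lemmas \ref{lem:koszul}(2) and \ref{lem:equiv} it is cohomologous to $1$. Applying the trace gives $1+y^p=(1+y)^p=1$ in cohomology, a contradiction.
\end{proof}

Theorem \ref{thm:forms} and the two propositions give the exact range.

\begin{thm}\label{thm:sharp}
Fix a perfect field $k$ and an integer $n\geq0$. There is a quasi-isomorphism $\HH(\MF(X,\L,w))\simeq\RG(X,\Omega_{dw})$ for every smooth separated scheme $X$ of finite type and dimension $n$, every line bundle $\L$ and every section $w$, if and only if $n!$ is invertible in $k$.\qed
\end{thm}

\section{A Formula on Stacks}

Let $k$ be algebraically closed of characteristic zero, and let $G$ be a product of general linear groups. As noted in Section \ref{sec:MF}, every stack under consideration has such a presentation. The ring $R=k[G]^G$ acts on $\G$, and hence on $\HH(\C)$ through Theorem \ref{thm:HH}.

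Fix a semisimple $g\in G$, with maximal ideal $\mathfrak m\subset R$, centralizer $Z$ and $\z=\mathrm{Lie}\,Z$. Let $Y_g$ be the union of the components of the fixed locus of $g$ on which $g$ acts trivially on $\L$. It is smooth and $Z$-stable. Put $S_g=S|_{Y_g}$.

Fix $j\geq1$. Let $G_j\subset G$ be cut out by $\mathfrak m^j$, and let $\z_j\subset\z$ be cut out by the $j$-th power of the augmentation ideal of $k[\z]^Z$. The universal element $\xi$ of $\z_j$ is a nilpotent matrix. Conjugating $ge^\xi$ gives an isomorphism
\begin{equation}\label{eq:slice}
G\times^Z\z_j\cong G_j.
\end{equation}
To invert it, use Hensel's lemma to factor the characteristic polynomials according to the eigenvalues of $g$. The resulting decomposition into generalized eigenspaces is a point of $G/Z$, and on each summand one takes a logarithm.

Define the $Z$-equivariant \emph{Cartan complex}
\[\K_{g,j}=\big(k[\z_j]\otimes\Omega_{S_g},\ \iota-dw\wedge\big),\qquad\iota(da)=\xi a.\]
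Let $\mathfrak a\subset k[\z_j]\otimes S_g$ be the ideal generated by $\iota(\Omega^1_{S_g})$, and filter by $F^l=\bigoplus_q\mathfrak a^{l-q}\Omega^q_{S_g}$. The morphism $[Y/Z]\to X$ is affine, and we form \v Cech complexes on $[Y/Z]$ and $[Y_g/Z]$ with the pullback of $U$. Let $M_j=k[\z_j]\otimes S$, with $a\otimes a'\in S^e$ acting by $a\cdot ge^\xi(a')$. By \eqref{eq:slice},
\begin{equation}\label{eq:induce}
\Ce(\B^m(\G/\mathfrak m^j\G))=\Ce(\B^m(M_j)).
\end{equation}

For a local section $a$ of $S_g$ write $a_s=e^{s\xi}a$. In characteristic zero a flow fixes the zero scheme of its vector field. So $a_s$ is defined modulo any power of $\mathfrak a$, and $a_s\equiv a$ modulo $\mathfrak a$. As $\partial_sa_s=\iota\,da_s$, restriction to $Y_g$ followed by
\[h(a\otimes a')=a(a'_s+ds\,da'_s)\]
is a path in $(\K_{g,j}/F^m,\iota)$. Since $w$ is invariant, $h(\omega)=ds\,dw$ and $J(\omega)=s\,dw$. At $s=1$ the path factors through $M_j$. Lemma \ref{lem:chen} therefore gives a chain map
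\[\rho_1:\B^m(M_j)\to\K_{g,j}/F^m.\]

\begin{lem}\label{lem:cartan}
The map $\rho_1$ is an equivalence for all $j\geq1$ and $m\geq2$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:equiv} it suffices to compare the differentials $b$ and $\iota$ at each closed point $(\xi,y)$ of $\z_j\times Y$. Both stalks vanish unless $ge^\xi$ fixes $y$ and acts trivially on $\L_y$. In that case the Jordan decomposition shows that $g$ and all $e^{s\xi}$ do so as well.

Choose the coordinates so that $Y_g$ is defined by the $x_i$ with $i>n'$. Let $z'=(z_0,\dots,z_{n'})$ and $z''=(z_{n'+1},\dots,z_n)$. In $M_j$ we have $z_i=ge^\xi x_i-x_i$. The elements $z''$ vanish on $\z_j\times Y_g$. Moreover $ge^\xi-1$ is invertible on the conormal space at $y$, because $g-1$ is and $\xi$ is a nilpotent operator commuting with $g$. So the $z''$ are local equations for $\z_j\times Y_g$, and the completion of $M_j$ along them is locally $M'[[z'']]$, with $M'=k[\z_j]\otimes S_g$. It follows that $\gr_IM_j=(\gr_IM')[z'']$. Hence the projection
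\[K(z;M_j)/F^m\to K(z';M')/F^m\]
is a filtered quasi-isomorphism.

The composite of $\rho_1$ with the map of Lemma \ref{lem:koszul}(1) is multiplicative, and it sends $\zeta_i$ to $\beta_i=\int_0^1d(x_i)_s\,ds$. This is zero for $i>n'$, so the composite factors through the projection above. For $i\leq n'$ the value of $\beta_i$ at our point is $\frac{e^\xi-1}{\xi}dx_i$. As $\xi$ is nilpotent, these $\beta_i$ form a basis of one-forms. Since $\iota\beta_i\equiv z_i$ modulo $\mathfrak a^m$, Nakayama's lemma gives $\mathfrak a=(z')$. Thus $K(z';M')/F^m\to\K_{g,j}/F^m$ is an isomorphism.
\end{proof}

Restrict $\E$ and its connection $\nabla$ to $Y_g$. The \emph{moment} of $\nabla$ is the linear operator
\[\mu=\xi-\iota\nabla,\]
where $\xi$ acts on sections through the equivariant structure. We regard it as a \v Cech $0$-cochain. Modulo $F^1$ the cochain $\Theta=\at+\mu$ is the action of $\xi$ on the fibres of $\E$. So $\Theta$ is nilpotent modulo $F^m$.

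\begin{lem}\label{lem:exp}
The map $\rho_1$ takes $f\mapsto\sum_q\str(\gamma[\theta]^qf)$ to a map homotopic to $f\mapsto\str(g\,e^\Theta f)$.
\end{lem}
\begin{proof}
Write $\K=\K_{g,j}/F^m$ and $\mathbb D=D+d_s+\iota$. Consider the complex
\[T=\Big(\Ce\big(H(\E,\E)\otimes_h\K[s,ds]\big),\ \mathbb D-s\,dw\Big).\]
Evaluation at $s=0$ is a quasi-isomorphism from $T$ to $\Ce(\sEnd(\E)\otimes(\K,\iota))$, since on $\gr_F$ this is the Poincar\'e lemma for $k[s,ds]$. By Lemma \ref{lem:chen}, $\rho(\Sigma)$ is a cocycle in $T$ which evaluates to $1$. We construct another.

Let $h^*\E=p_2^*\E\otimes_h\K[s,ds]$. Define an isomorphism $\psi:h^*\E\to\E\otimes\K[s,ds]$ over $U$ by
\[\psi(h^*x)=x_s+ds\,\nabla x_s,\qquad x_s=e^{s\xi}x.\]
It is well defined by the Leibniz rule, and it is invertible because it is so modulo $F^1$. The operator $d_s+\iota$ kills $h^*x$ and sends $\psi(h^*x)$ to $ds\,\mu x_s$. Also $D(ds\,\nabla)=ds\,\at$, and the flow commutes with $D$. Therefore
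\[\mathbb D\psi=ds\,\Theta\psi.\]
Apply $\mathbb D$ again. Since $\mathbb D^2\psi=-h(\omega)\psi=-ds\,dw\,\psi$, we obtain $\mathbb D\Theta=dw$. As $dw$ is central, $\mathbb De^{s\Theta}=(ds\,\Theta+s\,dw)e^{s\Theta}$. Hence $\Phi=\psi^{-1}e^{s\Theta}$ is a cocycle in $T$. It evaluates to $1$ at $s=0$, so it is cohomologous to $\rho(\Sigma)$.

Now multiply by $f$, set $s=1$ and take the supertrace. The identification of $p_2^*\E$ with $p_1^*\E$ used in the supertrace is $h^*x\mapsto ge^\xi x$, which is $g\psi|_{s=1}$. So $\Phi f$ gives $\str(g\,e^\Theta f)$.
\end{proof}

\begin{thm}\label{thm:cartan}
For every semisimple $g\in G$, every $j\geq1$ and $m\gg0$ there are quasi-isomorphisms
\[\HH(\MF(X,\L,w))\otimes^{\mathbb L}_RR/\mathfrak m^j\simeq\RG([Y_g/Z],\K_{g,j})\simeq\RG([Y_g/Z],\K_{g,j}/F^m).\]
In the last complex the boundary-bulk map is
\[\tau_\E(f)=\str\big(g\exp(\at+\mu)f\big).\]
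\end{thm}
\begin{proof}
The ring $R$ is regular. The algebra $k[G]$ is flat over it, because the fibres of the characteristic polynomial map all have the same dimension. So a finite projective resolution of $R/\mathfrak m^j$, tensored with $\G$, resolves $\G/\mathfrak m^j\G$. All these modules are $m$-regular for $m\gg0$. As in the proof of Theorem \ref{thm:HH}, Lemmas \ref{lem:koszul} and \ref{lem:equiv} then identify the left-hand side with $\Ce(\B^m(\G/\mathfrak m^j\G))$. By \eqref{eq:induce} and Lemma \ref{lem:cartan} this is quasi-isomorphic to $\Ce(\K_{g,j}/F^m)$.

The complex $(\K_{g,j},\iota)$ is locally a Koszul complex on generators of $\mathfrak a$. The argument of Lemma \ref{lem:koszul}(3) therefore shows that $\K_{g,j}\to\K_{g,j}/F^m$ is an equivalence for $m\gg0$. The formula follows from Theorem \ref{thm:main} and Lemma \ref{lem:exp}.
\end{proof}

No reduction modulo $\mathfrak m^j$ is needed when the $\mathbb G_m$-torsor $\Spec S$ over $X$ is Deligne--Mumford. This covers all line bundles on Deligne--Mumford quotient stacks, and also graded matrix factorizations on such stacks. Call a form in $\Omega_{S_g}$ \emph{horizontal} if it is killed by contraction with every element of $\z$.

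\begin{cor}
Suppose every stabilizer of $X$ acts on the fibre of $\L$ with finite kernel. Then
\[\HH(\MF(X,\L,w))\simeq\bigoplus_{[g]}\RG\big([Y_g/Z],(\Omega^{hor}_{S_g},-dw\wedge)\big),\]
where the sum runs over the finitely many conjugacy classes with $Y_g\neq\varnothing$. The component of $\tau_\E(f)$ at $g$ is $\str(g\exp(\at)f)$, computed with any connection over $U$ on $\E|_{Y_g}$ whose moment is zero.
\end{cor}
\begin{proof}
The kernels have bounded order, since they are the fibres of a quasi-finite morphism of finite type. So $\G/I^m\G$ is supported over finitely many points of $\Spec R$. Fix $m\geq n+2$ as in Theorem \ref{thm:HH}. For $j\gg m$ the complex $\B^m(\G)$ is the direct sum of the complexes $\B^m(\G/\mathfrak m^j\G)$ over these points, and Lemmas \ref{lem:cartan} and \ref{lem:exp} apply to each summand.

The hypothesis makes $\Omega^1_{S_g}\to\z^*\otimes S_g$ surjective. Hence $\mathfrak a$ is generated by $\z^*$, and $\K_{g,j}/F^m$ is the part of $k[\z]\otimes\Omega_{S_g}$ in which polynomial degree plus form degree is less than $m$. By exactness of the Koszul complex its $\iota$-homology is $\Omega^{hor}_{S_g}$. So the inclusion of horizontal forms is an equivalence by Lemma \ref{lem:equiv}.

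The same surjection splits over the affine atlas, so connections with $\mu=0$ exist. The proof of Lemma \ref{lem:exp} applies to any connection on $\E|_{Y_g}$. When $\mu=0$, the identity $\mathbb D\Theta=dw$ gives $\iota\,\at=0$, so the cocycle is horizontal.
\end{proof}

\end{document}
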